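\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\Pf{{\mathrm{Pf}}}
\def\Sp{{\mathrm{Sp}}}
\def\GL{{\mathrm{GL}}}
\def\Est{{E_{\mathrm{st}}}}
\def\Emod{{\widetilde{E}_{\mathrm{st}}}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pfaffian double mirrors and MacWilliams duality]{Stringy $E$-functions of Pfaffian double mirrors and MacWilliams duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Han's relation between the modified stringy $E$-functions of Pfaffian double mirrors. The $q$-hypergeometric computations of the original proof are replaced by two facts: row rank equals column rank, and a polynomial of degree $k$ is determined up to a scalar by $k$ distinct roots. The argument treats even and odd dimensions together and applies to all linear sections, generic or not.
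\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Two varieties with a common mirror should have the same Hodge numbers. For singular varieties this expectation is formulated in terms of Batyrev's \emph{stringy $E$-function} \cite{Batyrev}, which counts the strata of a log resolution with weights determined by the discrepancies.

\smallskip

A basic test case is R\o dland's pair of Calabi-Yau threefolds \cite{Rodland}, cut out by orthogonal linear spaces from the Grassmannian $G(2,7)$ and from its dual Pfaffian variety. This paper concerns the higher-dimensional versions of this pair proposed by Kuznetsov \cite{Kuznetsov}.

\subsection{Pfaffian double mirrors}

Fix a complex vector space $V$ of dimension $n\geq 2$, and put $m=\lfloor n/2\rfloor$. We write $\Pf(2k,V)\subseteq\PP(\wedge^2V^\vee)$, or $\Pf(2k,n)$, for the variety of skew forms of rank at most $2k$. An integer $1\leq k\leq m$ and a subspace $W\subseteq\wedge^2V^\vee$ of dimension $l$ determine the \emph{Pfaffian double mirrors}
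\begin{align*}
	X_W=\PP W^\perp\cap\Pf(2k,V^\vee),\qquad Y_W=\PP W\cap\Pf(2m-2k,V).
\end{align*}

Borisov and Libgober \cite{BL} proved that $\Est(X_W)=\Est(Y_W)$ when $n$ is odd and $W$ is generic of dimension $nk$. They also noticed that for even $n$ the definition of $\Est$ has to be adjusted. Han \cite{Han} carried out this adjustment, obtaining a \emph{modified stringy $E$-function} $\Emod$ (see Definition \ref{def-modified}), and proved the following theorem for generic $W$ \cite[Theorem 5.1]{Han}. Throughout, $q=uv$.

\begin{theorem}[= Theorem \ref{thm-comparison} for even $n$]\label{thm-intro-even}
If $n$ is even, then every subspace $W\subseteq\wedge^2V^\vee$ of dimension $l$ satisfies
\begin{align*}
	q^{(n-1)k}\Emod(Y_W)-q^l\Emod(X_W)=\frac{q^l-q^{(n-1)k}}{q-1}\binom{n/2}{k}_{q^2}.
\end{align*}
\end{theorem}

Our purpose is to give a simple proof of this theorem. The same proof yields its odd-dimensional companion \cite[Theorem 5.6]{Han}, which contains the equality of Borisov and Libgober.

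\begin{theorem}[= Theorem \ref{thm-odd}]
If $n$ is odd and $W$ is generic of dimension $l$, then
\begin{align*}
	q^{nk}\Est(Y_W)-q^l\Est(X_W)=\frac{q^l-q^{nk}}{q-1}\binom{(n-1)/2}{k}_{q^2}.
\end{align*}
\end{theorem}

\subsection{Rank strata and MacWilliams duality}

The proof in \cite{Han}, which follows the strategy of \cite{BL}, goes through the universal hyperplane section. It therefore requires the value of $\Emod$ on every hyperplane section of $\Pf(2k,V^\vee)$. These values are obtained from a count of isotropic subspaces, an inversion formula, and four summation and transformation formulas for $q$-hypergeometric series \cite[Appendices A and B]{Han}. A further identity \cite[Lemma 4.5]{Han} is used to evaluate $\Emod(\Pf(2k,V))$.

\smallskip

We need none of these. Instead we consider all possible ways of attaching weights to the ranks $0,2,\dots,2m$. A double count produces a linear operator $T$ that converts weighted $E$-polynomials of $W$ into weighted $E$-polynomials of $W^\perp$. The space of weights has two flags: one by support, and one by degree as a polynomial in $q^{-\mathrm{rank}}$. By construction $T$ carries the second flag to the first, and since $W^{\perp\perp}=W$, it also carries the first to the second. Hence $T$ permutes the lines in which the two flags meet. These lines are spanned by $q$-binomial coefficients, and we obtain a duality formula (Theorem \ref{thm-duality}) without computing the matrix of $T$. The case $W=0$ of this formula shows that the same $q$-binomial coefficients are the local contributions to $\Emod$. The general case is then Theorem \ref{thm-intro-even}.

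\smallskip

The proof of Theorem \ref{thm-intro-even} uses only linear algebra and the basic properties of blow-ups and $E$-polynomials. The works mentioned in the next two remarks are cited for credit, and none of their results is assumed.

\begin{remark}
The analogue of Theorem \ref{thm-duality} over a finite field is known. It is the binomial moment form of the MacWilliams identities for alternating forms, which go back to Delsarte and Goethals \cite{DG}; see Friedlander, Bouganis and Gadouleau \cite[Proposition 6.1]{FBG}. Those proofs pass through explicit formulas for generalized Krawtchouk polynomials. For rectangular matrices, Ravagnani \cite{Ravagnani} gave a proof by a different double count. The contribution of this paper is to recognize Han's relation as an identity of this kind, and to prove it directly over $\CC$ by the argument just outlined.
\end{remark}

\begin{remark}
Several ingredients have antecedents. The comparison of left and right kernels in Lemma \ref{lem-double-count} is standard in the study of average sizes of kernels; see Rossmann \cite{Rossmann}. The trilinear form to which we apply it is the superpotential of Hori's symplectic gauge theory \cite{Hori}, used by Rennemo and Segal \cite{RS}. Intersecting two flags is the idea behind the split decomposition of a Leonard pair \cite{Terwilliger}. The induction in section \ref{sec-modified} is that of \cite{BL} and \cite{Han}, with Theorem \ref{thm-duality} taking the place of their summation identities.
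\end{remark}

\subsection{Organization of the paper}

Section \ref{sec-background} sets up notation. In section \ref{sec-resolution} we describe the fibers of the resolution of $\Pf(2k,V)$ and define $\Emod$. The duality formula is proved in section \ref{sec-duality}. We use it in section \ref{sec-modified} to find the local contributions to $\Emod$, and again in section \ref{sec-comparison} to compare $X_W$ with $Y_W$.

\section{Background on \texorpdfstring{$E$}{E}-polynomials and rank strata}\label{sec-background}

In this section, we introduce the weighted $E$-polynomials in which the proof is phrased. To handle both parities at once, we put
\begin{align*}
	c=2n-2m-1=\begin{cases} n-1 & \text{if $n$ is even,}\\ n & \text{if $n$ is odd.}\end{cases}
\end{align*}
Replacing $n$ by $n-2i$ changes $(m,c)$ to $(m-i,c-2i)$.

\smallskip

The Hodge-Deligne polynomial $E(Z)\in\mathbb Z[u,v]$ is additive over stratifications, is multiplicative in Zariski locally trivial fibrations, and satisfies $E(\CC)=q$.

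\begin{definition}
A \emph{weight} is a function $f:\{0,\dots,m\}\to\QQ(u,v)$. Let $Z$ be a locally closed subset of $\wedge^2V^\vee$, of $\wedge^2V$, or of one of their projectivizations, and let $Z_i\subseteq Z$ be the locus of rank $2i$. We set
\begin{align*}
	E(Z,f)=\sum_{i=0}^m f(i)E(Z_i).
\end{align*}
\end{definition}

The weights form a vector space of dimension $m+1$ over $\QQ(u,v)$. For a linear subspace $L$, the $\CC^*$-bundle $L\setminus\{0\}\to\PP L$ gives
\begin{align}\label{eq-cone}
	E(L,f)=f(0)+(q-1)E(\PP L,f).
\end{align}
The weights of interest to us are the $q$-binomial coefficients
\begin{align}\label{eq-b}
	b_k(i)=\binom{m-i}{k}_{q^2}=\prod_{j=0}^{k-1}\frac{q^{2m-2i}-q^{2j}}{q^{2k}-q^{2j}},\qquad 0\leq k\leq m.
\end{align}
Note that $b_k(m-k)=1$, and $b_k(i)=0$ for $i>m-k$. We will use the symmetry $\binom{a}{k}_{q^2}=\binom{a}{a-k}_{q^2}$ without comment.

\section{Resolutions of Pfaffian varieties}\label{sec-resolution}

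In this section, we recall how $\Emod$ is defined. Let $1\leq k\leq m$. Starting from $\Pf(2k,V)$, blow up $\Pf(2,V)$, and then in turn the strict transforms of $\Pf(4,V),\dots,\Pf(2k-2,V)$. The result is the space of complete skew forms
\begin{align*}
	\pi:\widehat{\Pf}(2k,V)\to\Pf(2k,V).
\end{align*}
For $1\leq i<k$, let $D_i\subseteq\widehat{\Pf}(2k,V)$ be the divisor arising from the $i$-th blow-up. Over the locus of rank $2k$, the map $\pi$ is an isomorphism and no $D_i$ is present. The other fibers have the following well-known description (cf. \cite[Proposition 3.4]{Han}).

\begin{proposition}\label{prop-fibers}
Let $1\leq i<k$. Over the locus of rank $2i$, the map $\pi$ is Zariski locally trivial, compatibly with the divisors, and its fiber is $\widehat{\Pf}(2k-2i,n-2i)$. This fiber is disjoint from $D_1,\dots,D_{i-1}$, is contained in $D_i$, and meets $D_{i+j}$ in its own $j$-th divisor for $1\leq j<k-i$.
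\end{proposition}

\begin{proof}
In a suitable basis, a given point of rank $2i$ lies in the open subset of $\PP(\wedge^2V^\vee)$ formed by the skew matrices
\begin{align*}
	w=\begin{pmatrix}A&B\\-B^{t}&N\end{pmatrix},\qquad A\in\GL_{2i},\quad A_{12}=1.
\end{align*}
The Schur complement $M=N+B^{t}A^{-1}B$ is a skew matrix of size $n-2i$, and $\rk w=2i+\rk M$. So this chart contains no forms of rank less than $2i$, and in the coordinates $(A,B,M)$ the variety $\Pf(2i+2j,V)$ is $U\times C_j$. Here $U$ is the smooth variety of pairs $(A,B)$, and $C_j=\{\rk M\leq 2j\}$ is the affine cone over $\Pf(2j,n-2i)$.

\smallskip

Blowing up the vertex $C_0$ turns $C_{k-i}$ into the total space of $\mathcal O(-1)$ over $\Pf(2k-2i,n-2i)$. The exceptional divisor is the zero section, and for $j\geq 1$ the strict transform of $C_j$ is the preimage of $\Pf(2j,n-2i)$. Blow-ups commute with flat base change. Therefore, over our chart, $\widehat{\Pf}(2k,V)$ is the product of $U$ with a line bundle over $\widehat{\Pf}(2k-2i,n-2i)$. The locus $M=0$ is the zero section $D_i$, and $D_{i+j}$ is pulled back from the $j$-th divisor of the base.
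\end{proof}

By induction on $k$, this local description also shows that $\widehat{\Pf}(2k,V)$ is smooth and that the $D_i$ have simple normal crossings. For $J\subseteq\{1,\dots,k-1\}$, let $D_J^\circ$ be the set of points that lie on $D_i$ exactly when $i\in J$.

\begin{definition}\label{def-modified}
Put $a_i=(c-2i)(k-i)$. The \emph{modified stringy $E$-function} of a locally closed subset $Z\subseteq\Pf(2k,V)$ is
\begin{align*}
	\Emod(Z)=\sum_{J}E\bigl(D_J^\circ\cap\pi^{-1}(Z)\bigr)\prod_{i\in J}\frac{q-1}{q^{a_i}-1}.
\end{align*}
For $X_W$ and $Y_W$ the ambient Pfaffian varieties are understood to be $\Pf(2k,V^\vee)$ and $\Pf(2m-2k,V)$.
\end{definition}

\begin{remark}
For even $n$ this is the function used in \cite[Definition 4.2 and section 5]{Han}. There our $D_i$ is indexed by $j=m-i$, and its modified discrepancy is defined to be
\begin{align*}
	2j^2-j(n-2k+1)+\frac{n-2k-2}{2}=(2j-1)(j-m+k)-1=a_i-1.
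\end{align*}
\end{remark}

\section{MacWilliams duality for rank strata}\label{sec-duality}

In this section, we prove the formula from which everything else follows.

\begin{theorem}\label{thm-duality}
For every subspace $W\subseteq\wedge^2V^\vee$ of dimension $l$ and every $0\leq k\leq m$, we have
\begin{align*}
	q^{ck}E(W,b_k)=q^lE(W^\perp,b_{m-k}).
\end{align*}
\end{theorem}

We first prove a relation of the same shape for other weights. For $0\leq r\leq m$, consider the $\GL(V)$-equivariant map
\begin{align*}
	\sigma_r:V^r\times V^r\to\wedge^2V,\qquad (x,y)\mapsto x_1\wedge y_1+\dots+x_r\wedge y_r.
\end{align*}
It is Zariski locally trivial over each rank stratum. Indeed, the symplectic Gram-Schmidt process uses only rational operations. On a Zariski neighborhood of any $w_0$ in its stratum, it thus gives a morphism $g$ to $\GL(V)$ with $g(w)w_0=w$, and translation by $g(w)$ identifies the fibers. Define two weights by
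\begin{align*}
	p_r(i)=q^{-2ir},\qquad s_r(i)=q^{-2nr}E\bigl(\sigma_r^{-1}(w)\bigr)\quad\text{for any $w$ of rank $2i$}.
\end{align*}

If $\rk w>2r$, the fiber $\sigma_r^{-1}(w)$ is empty. If $\rk w=2r$, it consists of the symplectic bases of the image of $w:V^\vee\to V$, so it is isomorphic to $\Sp_{2r}$. Choosing such a basis one vector at a time gives the familiar formula $E(\Sp_{2r})=\prod_{j=1}^r(q^{2j}-1)q^{2j-1}$. Hence
\begin{align}\label{eq-s}
	s_r(i)=0\quad\text{for }i>r,\qquad s_r(r)=q^{r-2nr}\prod_{j=0}^{r-1}(q^{2r}-q^{2j})\neq0.
\end{align}
The remaining values of $s_r$ will not be needed.

\begin{lemma}\label{lem-double-count}
We have $E(W,p_r)=q^lE(W^\perp,s_r)$.
\end{lemma}

\begin{proof}
Each $x\in V^r$ defines a bilinear pairing
\begin{align*}
	W\times V^r\to\CC,\qquad(\alpha,y)\mapsto\alpha(x_1,y_1)+\dots+\alpha(x_r,y_r).
\end{align*}
As $x$ varies, its left and right kernels sweep out the varieties
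\begin{align*}
	\mathcal L=\{(x,\alpha)\in V^r\times W: x_1,\dots,x_r\in\ker\alpha\},\qquad \mathcal R=\sigma_r^{-1}(W^\perp).
\end{align*}
Over the locus of $x$ where the pairing has rank $\rho$, these are vector bundles of ranks $l-\rho$ and $nr-\rho$. Therefore $q^{nr}E(\mathcal L)=q^lE(\mathcal R)$.

\smallskip

Over the rank $2i$ locus of $W$, the variety $\mathcal L$ is a vector bundle of rank $(n-2i)r$, so $E(\mathcal L)=q^{nr}E(W,p_r)$. The local triviality of $\sigma_r$ gives $E(\mathcal R)=q^{2nr}E(W^\perp,s_r)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-duality}]
Let $P_k$ be the space of weights that are polynomials of degree at most $k$ in $q^{-2i}$, and let $S_k$ be the space of weights that vanish for $i>k$.

\smallskip

\textbf{Step 1.} The $m+1$ values $q^{-2i}$ are distinct, so $p_0,\dots,p_k$ is a basis of $P_k$. By \eqref{eq-s}, $s_0,\dots,s_k$ is a basis of $S_k$. The rule $Tp_r=s_r$ therefore defines an automorphism $T$ of the space of weights, with $T(P_k)=S_k$ for all $k$. By Lemma \ref{lem-double-count} and linearity,
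\begin{align}\label{eq-T}
	E(W,f)=q^{\dim W}E(W^\perp,Tf)\qquad\text{for all $W$ and $f$.}
\end{align}

\smallskip

\textbf{Step 2.} Since $T$ depends only on $n$, we may also apply \eqref{eq-T} with $(V^\vee,W^\perp)$ in place of $(V,W)$. This gives
\begin{align*}
	E(W,f)=q^{n(n-1)/2}E(W,T^2f)\qquad\text{for all $W$ and $f$.}
\end{align*}
A weight $f$ is determined by the values $E(W,f)$, because $W=0$ gives $f(0)$ and a line spanned by a form of rank $2i$ gives $f(0)+(q-1)f(i)$. So $T^2$ is a nonzero scalar, and $T(S_k)=T^2(P_k)=P_k$ for all $k$.

\smallskip

\textbf{Step 3.} An element of $P_k\cap S_{m-k}$ is a polynomial of degree at most $k$ with $k$ prescribed distinct roots. By \eqref{eq-b}, this intersection is the line spanned by $b_k$. By Steps 1 and 2, $T$ maps it to $S_k\cap P_{m-k}$, which is the line spanned by $b_{m-k}$. Thus $Tb_k=\lambda b_{m-k}$ for some $\lambda\in\QQ(u,v)$.

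\smallskip

To find $\lambda$, evaluate at $i=k$. We have $b_{m-k}(k)=1$, and $s_r(k)=0$ for $r<k$. Hence $\lambda$ is $s_k(k)$ times the coefficient of $p_k$ in $b_k$. By \eqref{eq-b} and \eqref{eq-s},
\begin{align*}
	\lambda=s_k(k)\cdot\frac{q^{2mk}}{\prod_{j=0}^{k-1}(q^{2k}-q^{2j})}=q^{k-2nk+2mk}=q^{-ck}.
\end{align*}
Now take $f=b_k$ in \eqref{eq-T}.
\end{proof}

\section{Modified stringy \texorpdfstring{$E$}{E}-functions as weighted \texorpdfstring{$E$}{E}-polynomials}\label{sec-modified}

In this section, we show that a point of rank $2i$ in $\Pf(2k,V)$ contributes $b_{m-k}(i)$ to $\Emod$. This recovers in particular \cite[Theorem 4.4]{Han}.

\begin{theorem}\label{thm-weights}
For $1\leq k\leq m$ and every locally closed $Z\subseteq\Pf(2k,V)$, we have $\Emod(Z)=E(Z,b_{m-k})$. Moreover,
\begin{align}\label{eq-pfaffian}
	\Emod(\Pf(2k,V))=\frac{q^{ck}-1}{q-1}\binom{m}{k}_{q^2}.
\end{align}
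\end{theorem}

\begin{proof}
Theorem \ref{thm-duality} for the zero subspace of $\wedge^2V$ reads $E(\wedge^2V^\vee,b_{m-k})=q^{ck}\binom{m}{k}_{q^2}$. Since $b_{m-k}$ vanishes for $i>k$, formula \eqref{eq-cone} shows that $E(\Pf(2k,V),b_{m-k})$ equals the right side of \eqref{eq-pfaffian}. So, for given $k$ and $n$, the first assertion implies the second.

\smallskip

We prove the first assertion by induction on $k$, for all $n$ at once. By additivity we may assume that all points of $Z$ have the same rank $2i$. If $i=k$, both sides equal $E(Z)$; this settles $k=1$. Suppose that $i<k$. Then
\begin{align*}
	a_{i+j}=\bigl((c-2i)-2j\bigr)\bigl((k-i)-j\bigr)
\end{align*}
is the exponent attached to the $j$-th divisor of $\widehat{\Pf}(2k-2i,n-2i)$. Proposition \ref{prop-fibers} therefore gives
\begin{align*}
	\Emod(Z)=E(Z)\cdot\frac{q-1}{q^{(c-2i)(k-i)}-1}\cdot\Emod(\Pf(2k-2i,n-2i)).
\end{align*}
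By induction, \eqref{eq-pfaffian} applies to the last factor, with $(m,c,k)$ replaced by $(m-i,c-2i,k-i)$. The two fractions cancel, leaving
\begin{align*}
	\Emod(Z)=E(Z)\binom{m-i}{k-i}_{q^2}=E(Z)\,b_{m-k}(i),
\end{align*}
as required.
\end{proof}

\section{Comparison of the double mirrors}\label{sec-comparison}

In this section, we deduce the two theorems stated in the introduction.

\begin{theorem}\label{thm-comparison}
For $1\leq k\leq m$ and every subspace $W\subseteq\wedge^2V^\vee$ of dimension $l$, we have
\begin{align*}
	q^{ck}\Emod(Y_W)-q^l\Emod(X_W)=\frac{q^l-q^{ck}}{q-1}\binom{m}{k}_{q^2}.
\end{align*}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-weights}, we have $\Emod(X_W)=E(\PP W^\perp,b_{m-k})$ and $\Emod(Y_W)=E(\PP W,b_k)$. (If $k=m$, then $Y_W$ is empty and both sides of the last equality are zero.) In view of \eqref{eq-cone}, Theorem \ref{thm-duality} says that
\begin{align*}
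	q^{ck}\left(\binom{m}{k}_{q^2}+(q-1)\Emod(Y_W)\right)=q^l\left(\binom{m}{k}_{q^2}+(q-1)\Emod(X_W)\right).
\end{align*}
Rearranging and dividing by $q-1$ gives the claim.
\end{proof}

For even $n$ we have $c=n-1$, so the proof of Theorem \ref{thm-intro-even} is complete. For odd $n$, it remains to identify $\Emod$ with Batyrev's function $\Est$. The latter is given by the sum in Definition \ref{def-modified}, taken on any log resolution, with each $a_i$ replaced by the discrepancy plus one. We use two classical facts: the affine cone over $\Pf(2k,n)$ is normal and Gorenstein \cite{KL}, and the canonical sheaf of $\Pf(2k,n)$ is $\mathcal O(-nk)$ \cite{BH}.

\begin{theorem}\label{thm-odd}
Let $n$ be odd. Assume that $\PP W^\perp$ and $\PP W$ are transverse to the rank strata of $\Pf(2k,V^\vee)$ and $\Pf(2m-2k,V)$ respectively, as is the case for generic $W$. Then
\begin{align*}
	q^{nk}\Est(Y_W)-q^l\Est(X_W)=\frac{q^l-q^{nk}}{q-1}\binom{(n-1)/2}{k}_{q^2}.
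\end{align*}
\end{theorem}

\begin{proof}
Take a point of $X_W$ of rank $2i$. If $i=k$, it is a smooth point. If $i<k$, use the chart from the proof of Proposition \ref{prop-fibers}. Transversality means that the Schur complement $M$, restricted to $\PP W^\perp$, is a smooth morphism at this point. Nearby, $\pi^{-1}(X_W)\to X_W$ is thus a smooth base change of the resolution of the cone $C_{k-i}$. So it is a log resolution, and the discrepancy along $D_i$ is that of the blow-up of the vertex of $C_{k-i}$.

\smallskip

For a normal cone over a variety with canonical sheaf $\mathcal O(-a)$, adjunction along the zero section shows that this discrepancy is $a-1$. Here $a=(n-2i)(k-i)$, which equals $a_i$ because $c=n$. Hence $\Est(X_W)=\Emod(X_W)$. The same argument applies to $Y_W$, and Theorem \ref{thm-comparison} gives the result.
\end{proof}

\begin{remark}
The proof also explains why Han's modification is the right one. Suppose that weights $f\in S_k$ and $g\in S_{m-k}$ satisfy $E(W,g)=q^{\dim W}E(W^\perp,f)$ for all $W$. Comparing with \eqref{eq-T} and testing on $W^\perp$ of dimension at most one, we get $f=Tg\in S_k\cap P_{m-k}$. So $f$ is a multiple of $b_{m-k}$, and $g$ is a multiple of $b_k$. Up to scalars, the local contributions to $\Emod$ are the only weights on the two dual Pfaffian cones for which such a relation holds for all linear sections.
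\end{remark}

\end{document}
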